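# The Complexity of Probabilistic Queries with Comparisons, and a Quasi-Polynomial Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalvi and Suciu proved that evaluating a fixed union of conjunctive queries on tuple-independent probabilistic databases is either in polynomial time or #P-hard. We settle the question of whether this dichotomy extends to queries with the comparison predicate $<$. Assuming the Exponential Time Hypothesis (ETH), it does not. We prove two main results, in which $N$ denotes the input length.

1. An explicit conjunctive query with comparisons and three relational atoms can be evaluated in time $N^{O(\log N)}$, and this is optimal under ETH.
2. For every $d\ge1$, an explicit union of conjunctive queries with comparisons can be evaluated in time $N^{O(\log^d N)}$, and this is optimal under ETH. Such queries therefore realise infinitely many degrees strictly between FP and #P.

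Both upper bounds follow from one dynamic programme for partition functions on layered tilings. The lower bounds come from embedding a grid whose rows are subdivided exponentially often, and they hold even if every probability is $1/2$.

## 1 Introduction

Probabilistic databases represent uncertain data, such as facts extracted automatically from text, by attaching a probability to each fact. Their basic computational task is to determine the probability that a query holds. The survey of Van den Broeck and Suciu [17] gives an account of the area.

Its central theorem is the dichotomy of Dalvi and Suciu [5]: for each union of conjunctive queries, this task is either in polynomial time or #P-hard. Dichotomies of the same form are known for certain queries with negation [6], for homomorphism-closed queries on graphs [2], and under restrictions on the probabilities [3, 9].

Much less is known about queries that compare values, such as time stamps or prices, across different facts. The analysis in [4] admits a comparison between two variables only if they occur in a common atom. Olteanu and Huang [13] recorded the problem for queries with comparisons as open in 2009. They identified a tractable class, later revisited in [1], and proved #P-hardness for other queries. To our knowledge, it has remained open whether every query with comparisons is tractable or #P-hard. We answer this question in the negative.

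#### The Model: Tuple-Independent Databases and Comparisons

**Definition 1.1 (Tuple-Independent Databases).** A *database* is a finite set $D$ of facts $R(a_1,\dots,a_r)$ with rational entries. A *tuple-independent database* is a pair $(D,\pi)$ with $\pi:D\to[0,1]\cap\mathbb Q$. It defines a random subset of $D$ that contains each fact $f$ independently with probability $\pi(f)$.

**Definition 1.2 (Queries with Comparisons).** A $\mathrm{CQ}^<$ is an existentially quantified conjunction of relational atoms and comparisons $x<y$, in which every variable occurs in a relational atom. A $\mathrm{UCQ}^<$ is a finite disjunction of such sentences.

As usual, the query $Q$ is fixed.

> $\mathrm{PQE}(Q)$
> **Input:** A tuple-independent database $(D,\pi)$, of bit length $N$
> **Output:** The probability $\Pr[Q]$ that the random subset satisfies $Q$

### 1.1 Our Results

We first exhibit a single query of intermediate complexity, and then show that infinitely many intermediate levels occur. Some hardness assumption is unavoidable, since all these problems are in polynomial time if $\#\mathrm P\subseteq\mathrm{FP}$.

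#### An Intermediate Conjunctive Query

Consider the query

$$Q_{\rm win}:=\exists a,b,h,x,y,x',y'\;\; W(a,b,h)\wedge P(x,y)\wedge P(x',y')\wedge a<x<x'<b\,\wedge\, y<h\,\wedge\, y'<h .$$

Read $P(x,y)$ as an event at position $x$ and time $y$, and $W(a,b,h)$ as a monitor that watches the range $(a,b)$ until time $h$. The query asks whether some monitor sees events at two different positions.

**Theorem 1.3.** *$\mathrm{PQE}(Q_{\rm win})$ can be solved in time $N^{O(\log N)}$. Under ETH there is an $\varepsilon>0$ such that it cannot be solved in time $O(N^{\varepsilon\log N})$, even if all probabilities are $1/2$.*

**Corollary 1.4.** *Under ETH, $\mathrm{PQE}(Q_{\rm win})$ is neither in $\mathrm{FP}$ nor #P-hard. The same conclusion holds if $\mathrm{FPT}\ne\mathrm W[2]$ and 3-SAT has no quasi-polynomial algorithm.*

#### A Quasi-Polynomial Hierarchy

One might hope to repair the dichotomy by adding a third case. Our second result shows that no finite list of degrees suffices.

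**Theorem 1.5.** *For every $d\ge1$ there is a $\mathrm{UCQ}^<$ $Q_d$, with one relation symbol and two relational atoms per disjunct, that has the following properties.*

1. *$\mathrm{PQE}(Q_d)$ can be solved in time $N^{O(\log^dN)}$.*
2. *Under ETH there is an $\varepsilon>0$ such that it cannot be solved in time $O(N^{\varepsilon\log^dN})$, even if all probabilities are $1/2$.*
3. *Under ETH, the problems $\mathrm{PQE}(Q_1),\mathrm{PQE}(Q_2),\dots$ form a strictly increasing chain with respect to polynomial-time Turing reductions, and none is in $\mathrm{FP}$ or #P-hard.*

#### Comparisons and Hyperbolic Geometry

Insert the events of a possible world into a line, in order of time. Each new position splits a gap in two. If we always follow the shorter part, then the gap that we follow changes only $O(\log N)$ times. This yields a cut with a short description. The cut is determined by the world and the starting gap, so summing over cuts counts each world once. Section 3 turns this observation into an algorithm.

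The gaps resemble a tiling of the hyperbolic plane. The closest precedent for our bounds is the work of Kisfaludi-Bak [10], who obtained ETH-tight $n^{O(\log n)}$ algorithms on hyperbolic intersection graphs from logarithmic separators and subdivided grids.

Several other ingredients have known antecedents. Following the shorter part is the light-edge argument of Sleator and Tarjan [15]. Section 4 uses the standard decomposition of Monge matrices [14]. Section 5 removes an existence condition with weights $-1$, as in [16]. It also uses opposing order constraints to keep a value constant along a line of a grid. Madathil, Meeks and Roth [11] use this device for temporal patterns, and it is related to Grid Tiling with $\le$ [12].

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. Logarithms are binary, and hidden constants may depend on $d$. A set of facts is *$Q$-free* if it does not satisfy $Q$.

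### 2.1 Complexity Theory

Hardness for #P refers to polynomial-time Turing reductions. ETH [8] states that, for some $\delta>0$, 3-SAT on $n$ variables cannot be decided in time $O(2^{\delta n})$. We also use that Hitting Set, parameterised by solution size, is $\mathrm W[2]$-complete [7]. Our reductions start from the following variant.

> Colourful Hitting Set
> **Input:** Positive integers $k\le m$ and sets $F_1,\dots,F_c\subseteq[k]\times[m]$, where $c\geq 1$
> **Question:** Is there a $u\in[m]^k$ such that each $F_j$ contains $(i,u_i)$ for some $i$?

### 2.2 A Criterion for Lower Bounds

**Lemma 2.1.** *Fix a $\mathrm{UCQ}^<$ $Q$ and $d\ge1$. Suppose that each instance of Colourful Hitting Set with $k=\kappa^d$, for an integer $\kappa$, can be transformed in time $(2^\kappa mc)^{O(1)}$ into a database $D$, positive integer weights $\omega$ on $D$ written in unary, and an integer $\tau$, such that:*

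* *(a) The maximum weight of a $Q$-free subset of $D$ is $\tau$ for yes-instances and smaller for no-instances.*
* *(b) Each fact can be replaced by any prescribed number of distinct copies, in time polynomial in these numbers and the size of $D$, so that a set of copies is $Q$-free if and only if its set of originals is.*

*Then $\mathrm{PQE}(Q)$ has no $O(N^{\varepsilon\log^dN})$ algorithm for some $\varepsilon>0$ unless ETH fails, and it is not in $\mathrm{FP}$ unless $\mathrm{FPT}=\mathrm W[2]$. Both claims hold with all probabilities equal to $1/2$.*

*Proof.* Let $L=|D|+1$, and let $D^*$ consist of $L\omega(f)$ copies of each $f\in D$, all with probability $1/2$. The number of $Q$-free subsets of $D^*$ is $2^{|D^*|}\Pr[\neg Q]$. For a yes-instance it is at least $2^{L\tau}$, since we can take any set of copies of an optimal set. For a no-instance it is at most $2^{|D|}2^{L(\tau-1)}=2^{L\tau-1}$. Hence one instance of $\mathrm{PQE}(Q)$, of length $N\le(2^\kappa mc)^{O(1)}$, decides the given instance.

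Consider a 3-CNF with $n$ variables and $c=O(n^3)$ clauses, and let $\kappa=\lceil n^{1/(d+1)}\rceil$. Divide the variables into $k=\kappa^d$ groups of size at most $\kappa$. Put $m=2^{d\kappa}$, and for each group map $[m]$ onto its assignments. Let $F_j$ contain $(i,u)$ if assignment $u$ of group $i$ satisfies clause $j$. This is a yes-instance exactly if the formula is satisfiable. We have $N\le2^{C\kappa}$ for a constant $C$, so
$$N^{\varepsilon\log^dN}\le2^{\varepsilon(2C)^{d+1}n}.$$
For small $\varepsilon$, such a running time contradicts ETH.

Finally, take a Hitting Set instance $S_1,\dots,S_c\subseteq[m]$ with parameter $\kappa$. Pad it so that $m\ge\kappa^d$, and put $F_j=[\kappa]\times S_j$. A polynomial-time algorithm for $\mathrm{PQE}(Q)$ would solve it in time $(2^\kappa mc)^{O(1)}$. ∎

## 3 An Algorithm for Brick Systems of Small Depth

This section provides the algorithm behind both upper bounds.

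**Definition 3.1 (Brick Systems).** A *brick system* of width $n$ and height $T$ consists of:

* a finite set $\mathcal B$ of *bricks*, each with a *span* $\operatorname{sp}(A)$, which is a non-empty interval of the set $[n]$ of *sites*;
* rational weights $w_t(A)$ and $h_t(A,B)$ for $t\in[T]$, and $v_t(A,E)$ for $t<T$, where $v_t(A,E)=1$ whenever the spans of $A$ and $E$ are disjoint;
* a *pivot* $\operatorname{piv}_t(A)\in\operatorname{sp}(A)$ for each brick $A$ and each $t<T$.

A *chain* is a sequence of bricks in which each span starts immediately after the previous one ends. A *row* is a chain covering all sites, and a *wall* is a sequence of $T$ rows. The weight of a wall is the product, over all $t$, of

* $w_t(A)$ for all $A$ in row $t$,
* $h_t(A,B)$ for all consecutive $A,B$ in row $t$, and
* $v_t(A,E)$ for all $A$ in row $t$ and $E$ in row $t+1$.

We write $Z$ for the sum of the weights of all walls.

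**Definition 3.2 (Threads and Depth).** A *thread from level $t$* is a sequence of bricks $(A_t,\dots,A_T)$ such that $w_s(A_s)\ne0$ for all $s$, and, for all $s<T$,
$$\operatorname{piv}_s(A_s)\in\operatorname{sp}(A_{s+1})\quad\text{and}\quad v_s(A_s,A_{s+1})\ne0 .$$
The *depth* of the system is the maximum, over all threads, of the number of indices $s$ with $A_s\neq A_{s+1}$.

**Lemma 3.3.** *For a brick system of depth at most $\Delta$, the value $Z$ can be computed in time $(2nT|\mathcal B|)^{O(\Delta+1)}$ times a polynomial in the bit length of the weights.*

*Proof.* Add sites $0$ and $n+1$, with one sentinel brick spanning each. All weights involving a sentinel are $1$, so $Z$ is unchanged. Every row now begins and ends with a sentinel.

Let $\Theta_t$ be the set of threads from level $t$. A thread is specified by its first brick and its changes, so $|\Theta_t|\le(2T|\mathcal B|)^{O(\Delta+1)}$. We can list $\Theta_t$ by prepending bricks to the members of $\Theta_{t+1}$. For a thread $\gamma$, let $\gamma^\circ$ be its first brick and $\gamma^+$ the rest. A sequence of threads from the same level is a *chain* if their first bricks form one.

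**The table.** We define a matrix $M_t$ indexed by $\Theta_t\times\Theta_t$. Let $A=\gamma^\circ$ and $B=\delta^\circ$. If $(A,B)$ is not a chain, put $M_t(\gamma,\delta)=0$. Otherwise put $M_T(\gamma,\delta)=h_T(A,B)w_T(B)$ and, for $t<T$,

$$M_t(\gamma,\delta)=h_t(A,B)\,w_t(B)\sum_{\eta_0,\dots,\eta_r}v_t(B,\eta_0^\circ)\prod_{i=1}^rM_{t+1}(\eta_{i-1},\eta_i)\,v_t(A,\eta_i^\circ)\,v_t(B,\eta_i^\circ).\tag{1}$$

The sum ranges over all chains in $\Theta_{t+1}$ with $\eta_0=\gamma^+$ and $\eta_r=\delta^+$. We allow $r=0$, which occurs if $\gamma^+=\delta^+$.

**Correctness.** For a row $\rho=(A_0,\dots,A_q)$, let $Z_t(\rho)$ be the total weight of all choices of rows $t,\dots,T$ with row $t$ equal to $\rho$, counting only weights of index at least $t$. We claim that

$$Z_t(\rho)=\sum_{\substack{\gamma_0,\dots,\gamma_q\in\Theta_t\\ \gamma_p^\circ=A_p\text{ for all }p}}\ \prod_{p=1}^qM_t(\gamma_{p-1},\gamma_p).\tag{2}$$

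This is immediate for $t=T$, and both sides vanish if some $w_t(A_p)$ is zero. Otherwise, downward induction gives

$$Z_t(\rho)=\prod_{p=1}^qh_t(A_{p-1},A_p)w_t(A_p)\cdot\sum_{\eta_0,\dots,\eta_r}\ \prod_{p,i}v_t(A_p,\eta_i^\circ)\prod_{i=1}^rM_{t+1}(\eta_{i-1},\eta_i),$$

where the sum is over all chains in $\Theta_{t+1}$ whose first bricks form a row.

Given such a chain, let $i_p$ be the index for which $\eta_{i_p}^\circ$ covers $\operatorname{piv}_t(A_p)$. Then $0=i_0\le\dots\le i_q=r$. Discard the chains in which some $v_t(A_p,\eta_{i_p}^\circ)$ is zero, as they contribute nothing. In the remaining chains, each $\gamma_p:=(A_p,\eta_{i_p})$ is a thread. Cutting at the indices $i_p$ is a bijection from these chains to the choices of threads $\gamma_p$ with $\gamma_p^\circ=A_p$, together with a chain from $\gamma_{p-1}^+$ to $\gamma_p^+$ for each $p$. Its inverse is concatenation. These choices index the terms obtained by substituting (1) into (2).

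It remains to compare the factors $v_t$, and we can ignore sentinels. For $0<p<q$, the span of $A_p$ lies between the pivots of its neighbours. It therefore meets that of $\eta_i^\circ$ only if $i_{p-1}\le i\le i_{p+1}$. The entry $M_t(\gamma_{p-1},\gamma_p)$ supplies $v_t(A_p,\eta_i^\circ)$ for $i_{p-1}\le i\le i_p$, and $M_t(\gamma_p,\gamma_{p+1})$ supplies it for $i_p<i\le i_{p+1}$. Each relevant factor thus occurs once, which proves (2).

**Running time.** Let $\Lambda$ be the diagonal matrix with entries $v_t(A,\eta^\circ)v_t(B,\eta^\circ)$. Apart from the fixed factor $v_t(B,\eta_0^\circ)$, the sum in (1) is the $(\gamma^+,\delta^+)$ entry of $\sum_{r=0}^{n+1}(M_{t+1}\Lambda)^r$. By (2), $Z$ is the entry of $\sum_{r=0}^{n+1}M_1^r$ indexed by the left and right sentinel threads. This gives the claimed number of arithmetic operations.

Unfolding (1) shows that each intermediate value is a sum, over partial walls, of products of $O(nT)$ weights. There are at most $(|\mathcal B|+3)^{(n+2)T}$ partial walls, so all values have polynomial bit length. ∎

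## 4 An Intermediate Conjunctive Query

In this section we prove Theorem 1.3. We call $P$-facts *points* and $W$-facts *windows*. The window $W(a,b,h)$ *contains* $P(x,y)$ if $a<x<b$ and $y<h$. It is *crowded* by a set $X$ of points if it contains two points of $X$ with different first coordinates. A set of facts is thus $Q_{\rm win}$-free exactly if its points crowd none of its windows.

### 4.1 Bounding the Depth via Shorter Gaps

**Lemma 4.1.** *$\mathrm{PQE}(Q_{\rm win})$ can be solved in time $N^{O(\log N)}$.*

*Proof.* List the points as $f_1,\dots,f_{T-1}$ in non-decreasing order of their second coordinates. Suppose that they have $n-1$ distinct first coordinates, and let $x_i\in[n-1]$ be the rank of that of $f_i$. For each window $g$ there are integers $0\le a_g<b_g\le n$ and $t_g\in[T]$ such that $g$ contains $f_i$ exactly if $a_g<x_i<b_g$ and $i<t_g$.

Conditioning on the set $X$ of points that are present gives
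$$\Pr[\neg Q_{\rm win}]=\sum_X\Pr[X]\prod_{g\text{ crowded by }X}(1-\pi(g)).\tag{3}$$

Put $S_t=\{0,n\}\cup\{x_i:i<t,\ f_i\in X\}$. The window $g$ is crowded if and only if $S_{t_g}$ has three consecutive elements $\ell<p<r$ with
$$\ell\le a_g<p\quad\text{and}\quad r<b_g.\tag{4}$$
Such a triple is unique, because $p$ must be the least element of $S_{t_g}$ exceeding $a_g$.

The bricks are the pairs $(\ell,r)$ with $0\le\ell<r\le n$, with span $\{\ell+1,\dots,r\}$. Row $t$ will list the gaps of $S_t$. Let $w_1$ be the indicator of $(0,n)$, and let $w_t=1$ for $t>1$. Let $h_t((\ell,p),(p,r))$ be the product of $1-\pi(g)$ over all $g$ that satisfy $t_g=t$ and (4).

For a brick $E$ overlapping $A=(\ell,r)$, define $v_t(A,E)$ as follows.

* If $\ell<x_t<r$, it is $1-\pi(f_t)$ for $E=A$, it is $\pi(f_t)$ for $E=(\ell,x_t)$, and it is $1$ for $E=(x_t,r)$.
* Otherwise, it is $1$ for $E=A$.
* In all remaining cases it is $0$.

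The sets $S_1,\dots,S_T$ form a Markov chain starting at $\{0,n\}$. If $x_t\in S_t$, nothing changes in step $t$. Otherwise $x_t$ is added with probability $\pi(f_t)$. The product of the weights $v_t$ between two rows is exactly this transition probability. The weights $h_t$ contribute $1-\pi(g)$ once for each crowded window. Hence $Z$ equals (3).

If $\ell<x_t<r$, choose $\operatorname{piv}_t(A)$ in the span of the shorter of $(\ell,x_t)$ and $(x_t,r)$, breaking ties arbitrarily. Choose all other pivots arbitrarily. Each change along a thread at least halves the span, so the depth is at most $\log n$. Lemma 3.3 applies. ∎

### 4.2 Intractability along Dyadic Rows

We verify the hypotheses of Lemma 2.1 for $d=1$. Fix an instance $(k,m,F_1,\dots,F_c)$.

#### Construction of the Payoffs

Let $M=(c+1)2^{k+2}$, and call the elements of $[M]$ *nodes*. Write $\nu(z)$ for the exponent of $2$ in $z$. A *link of order* $s\ge0$ is a pair of nodes $(z,z+2^{s+1})$ with $2^s\mid z$. Exactly one multiple of $2^s$ lies strictly between the ends of such a link, namely its midpoint.

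The nodes with $\nu(z)=i$ will carry $u_i$, and the node $z_j:=j2^{k+2}$ will name an index at which $F_j$ is hit. For $u,v\in[m]$, let $\chi_{ij}(u,v)=1$ if $i=\min(v,k)$ and $(i,u)\notin F_j$, and let $\chi_{ij}(u,v)=0$ otherwise.

For all $i\in[k]$ and $j\in[c]$ we use the following pairwise distinct links $e$, each with a payoff $g_e:[m]^2\to\mathbb Z$.

* Every link $(z,z+2^{i+1})$ with $\nu(z)=i$ is a *wire*, with $g_e(u,u')=-(2m+1)(u+u'-m-1)^2$.
* The *left probe* $(z_j-2^i,z_j)$ has $g_e(u,v)=-2uv-\chi_{ij}(u,v)$.
* The *right probe* $(z_j,z_j+2^i)$ has $g_e(v,u')=-2v(u'-m-1)$.

For a labelling $\lambda:[M]\to[m]$, put $G(\lambda)=\sum_{e=(z,z')}g_e(\lambda(z),\lambda(z'))$, summing over all wires and probes.

**Lemma 4.2.** *We have $\max_\lambda G(\lambda)\le0$, with equality exactly for yes-instances.*

*Proof.* Group the two probes for $(i,j)$ with the wire $(z_j-2^i,z_j+2^i)$. Let the three nodes have labels $u,v,u'$, and put $\delta=u+u'-m-1$. The group contributes
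$$-(2m+1)\delta^2-2v\delta-\chi_{ij}(u,v).$$
Since $v\le m$, this is negative if $\delta\neq0$. Every ungrouped wire contributes $-(2m+1)\delta^2$ for its own value of $\delta$. Thus $G(\lambda)\le0$, with equality exactly if every $\delta$ and every $\chi$-term vanishes.

If all $\delta$ vanish, the labels of the nodes with $\nu(z)=i$ alternate between some value $u$ and $m+1-u$. The nodes $z_j-2^i$ are an even number of wires apart, so they have a common label $u_i$. The values $u_1,\dots,u_k$ and the labels of the nodes $z_j$ can be chosen freely. All $\chi$-terms vanish exactly if, for each $j$, the index $i=\min(\lambda(z_j),k)$ satisfies $(i,u_i)\in F_j$. ∎

#### Construction of the Database

For $1\le p<m$ and $2\le q\le m$, let
$$\partial g(p,q)=g(p,q)-g(p+1,q)-g(p,q-1)+g(p+1,q-1).$$
This equals $2(2m+1)$ for wires, $2$ for right probes, and $2-\partial\chi_{ij}(p,q)$ for left probes. In particular, it is never negative. Telescoping gives
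$$\sum_{p=u}^{m-1}\sum_{q=2}^{u'}\partial g(p,q)=g(u,u')-g(u,1)-\bigl(g(m,u')-g(m,1)\bigr).\tag{5}$$
To compensate for the subtracted terms, define
$$\varphi_z(u)=\sum_{e=(z,\,\cdot)}g_e(u,1)+\sum_{e=(\cdot,\,z)}\bigl(g_e(m,u)-g_e(m,1)\bigr).$$

Let $\Omega=\sum_{e,p,q}\partial g_e(p,q)$ and $K=1+\Omega+\max_{z,u}|\varphi_z(u)|$. The database $D$ has three kinds of facts.

1. For each node $z$ and each $u\in[m]$, it has the point $P(zm+u,-\nu(z))$, of weight $K+\varphi_z(u)$.
2. For each node $z$, it has the *guard* $W(zm,zm+m+1,1)$, of weight $2mK$. This window contains exactly the points of $z$.
3. For each wire or probe $e=(z,z')$ of order $s$, and each $(p,q)$ with $\partial g_e(p,q)>0$, it has the *link window* $W(zm+p,z'm+q,1-s)$, of weight $\partial g_e(p,q)$.

Put $\tau=M(2m+1)K$.

#### Correctness of the Construction

**Lemma 4.3.** *The maximum weight of a $Q_{\rm win}$-free subset of $D$ is $\tau+\max_\lambda G(\lambda)$.*

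*Proof.* Every point has weight strictly between $\Omega$ and $2K$. Consider an optimal subset. It contains every guard, since otherwise we gain by adding a missing guard and removing the points of its node. It therefore has at most one point per node. It has at least one, since otherwise we gain by adding a point of an empty node and removing all link windows. Its points thus describe a labelling $\lambda$.

Given any $\lambda$, the best completion keeps all guards and all uncrowded link windows. The window for $e=(z,z')$ and $(p,q)$ contains only points of nodes divisible by $2^s$. It contains the chosen point of the midpoint of $e$. It contains that of $z$ exactly if $\lambda(z)>p$, and that of $z'$ exactly if $\lambda(z')<q$. It contains no other chosen point.

This window is therefore uncrowded exactly if $p\ge\lambda(z)$ and $q\le\lambda(z')$. By (5), the weights of the uncrowded link windows and the terms $\varphi_z(\lambda(z))$ add up to $G(\lambda)$. The guards and the remaining parts of the point weights add up to $\tau$. ∎

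*Proof of Theorem 1.3 and Corollary 1.4.* The upper bound is Lemma 4.1. The construction above, including its unary weights, takes time $(2^kmc)^{O(1)}$. Lemmas 4.2 and 4.3 give condition (a) of Lemma 2.1.

For (b), use copies $P(x,y+\xi)$ and $W(a,b,h-\xi)$ with distinct $\xi\in[0,1/2)$. As $y$ and $h$ are integers, containment is unchanged. Copies of a point have the same first coordinate, so crowding is unchanged as well.

Lemma 2.1 now gives the lower bound and excludes membership in FP under either assumption. Finally, #P-hardness together with Lemma 4.1 would give a quasi-polynomial algorithm for 3-SAT, which also contradicts ETH. ∎

## 5 A Hierarchy of Intermediate Queries

To prove Theorem 1.5, we nest $d$ splitting processes. The inner process starts afresh whenever the enclosing one makes a split.

### 5.1 Blocks, Stacks, and the Queries $Q_d$

**Definition 5.1 (Blocks).** A *block* is a tuple $\beta=(t,a,s,b,\ell,r)$ with $a<s<b$. It has *time* $t$, open *interval* $I(\beta)=(a,b)$, *halves* $(a,s)$ and $(s,b)$, *left colour* $\ell$, and *right colour* $r$.

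A block $\beta'$ *refines* $\beta$ if it has a strictly larger time and $I(\beta')$ is contained in a half of $\beta$. This relation is transitive. Two distinct blocks are *compatible* if their intervals are disjoint or one refines the other.

**Definition 5.2 (Stacks and Clashes).** A *stack* is a sequence of blocks $\sigma=(\beta_1,\dots,\beta_j)$ with $0\le j\le d$ and $I(\beta_1)\supseteq\dots\supseteq I(\beta_j)$. It is *full* if $j=d$. Its *time vector* $\mathbf t(\sigma)$ lists the times of its blocks. A non-empty stack inherits its interval, halves and colours from its last block, and its *parent* $\sigma^-$ is obtained by removing that block.

Two distinct full stacks *clash* if one of the following holds.

* **(C1)** At the first position where they differ, their blocks are incompatible.
* **(C2)** They have the same time vector, the interval of one ends where that of the other begins, and the right colour of the former differs from the left colour of the latter.

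Let $R$ have arity $6d+1$. We read the first $6d$ entries of a fact as a sequence of $d$ sextuples, and the last entry as a *tag*. The query $Q_d$ states that there are two $R$-facts whose sequences are full stacks that clash.

The condition on the two facts is a Boolean combination of comparisons, and hence a disjunction of conjunctions of atoms $x<y$ and $x=y$. After identifying equal variables, $Q_d$ is a $\mathrm{UCQ}^<$ with two relational atoms per disjunct.

### 5.2 Bounding the Depth via a Lexicographic Potential

**Lemma 5.3.** *$\mathrm{PQE}(Q_d)$ can be solved in time $N^{O(\log^dN)}$.*

*Proof.* Discard the facts that do not encode full stacks. Merge each group of facts that differ only in their tags into a single fact, of probability $1-\prod_f(1-\pi(f))$. We can now regard $D$ as a set of full stacks. It suffices to compute, for any $y:D\to\mathbb Q$,
$$Y(y)=\sum_{J\subseteq D\text{ without clashes}}\ \prod_{\sigma\in J}y(\sigma).$$
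Indeed, if all probabilities are below $1$, then $\Pr[\neg Q_d]=Y\bigl(\tfrac{\pi}{1-\pi}\bigr)\prod_\sigma(1-\pi(\sigma))$. In general, replace $\pi$ by $x\pi$. Then $\Pr[\neg Q_d]$ is a polynomial in $x$ of degree at most $|D|$, which we interpolate from points of $(0,1)$ and evaluate at $1$.

Passing to ranks, assume that all times lie in $[n]$ and all entries $a,s,b$ lie in $\{0,\dots,n\}$, where $n=O(N)$. Identify $(a,b)$ with the set of sites $\{a+1,\dots,b\}$. For $z\in I(\sigma)$, let $H_z(\sigma)$ be the half of $\sigma$ that contains $z$.

**Marked forests.** Let $\mathcal N$ be the set of non-empty prefixes of members of $D$. A *forest* is a subset of $\mathcal N$ that is closed under non-empty prefixes and in which siblings have compatible last blocks. A *stub* of a forest is a member that is not full and has no child in the forest. Taking prefixes is a bijection from the subsets of $D$ that avoid (C1) to the forests without stubs.

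A *marked forest* is a forest together with a set of marked stubs. Its weight is $0$ if two full members satisfy (C2). Otherwise it is the product of $y(\sigma)$ over the full members, times $-1$ for each marked stub. The markings of a forest with at least one stub cancel. The total weight of all marked forests is therefore $Y(y)$.

**The brick system.** Traverse the tree of time vectors $\mathbf t\in[n]^j$, $1\le j\le d$, in depth-first order, visiting siblings in increasing order. Record an *event* $\mathrm{open}(\mathbf t)$ on entering $\mathbf t$ and, if $j<d$, an event $\mathrm{close}(\mathbf t)$ on leaving it. Both have *rank* $j$. The system has one row for each of these $O(n^d)$ events.

A *state* is a pair $(\sigma,H)$, where $\sigma\in\mathcal N\cup\{\emptyset\}$ is not full and $H$ is a non-empty interval of sites. The *initial state* is $(\emptyset,[n])$. Each brick accepts certain *entry states* and has one *exit state* at each site $z$ of its span. In the last three lines of the table, $\sigma$ ranges over $\mathcal N$.

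| Brick | Admitted at | Span | Entry states | Exit state at $z$ |
|---|---|---|---|---|
| $\mathrm{idle}(z,\sigma,H)$ | events of rank greater than the length of $\sigma$ | $\{z\}$ | $(\sigma,H)$ | $(\sigma,H)$ |
| $\mathrm{start}(\sigma)$, $\sigma$ not full | $\mathrm{open}(\mathbf t(\sigma))$ | $I(\sigma)$ | $(\sigma^-,H)$ with $H\supseteq I(\sigma)$ | $(\sigma,I(\sigma))$ |
| $\mathrm{stop}(\sigma)$, $\sigma$ not full | $\mathrm{close}(\mathbf t(\sigma))$ | $I(\sigma)$ | $(\sigma,H)$ with any $H$ | $(\sigma^-,H_z(\sigma))$ |
| $\mathrm{leaf}(\sigma)$ | $\mathrm{open}(\mathbf t(\sigma))$ | $I(\sigma)$ | $(\sigma^-,H)$ with $H\supseteq I(\sigma)$ | $(\sigma^-,H_z(\sigma))$ |

At the first event we admit only those bricks that also accept the initial state. The weights are as follows.

* The weight $w$ is $0$ for bricks that are not admitted. For an admitted brick $\mathrm{leaf}(\sigma)$, it is $y(\sigma)$ if $\sigma$ is full and $-1$ otherwise. For all other admitted bricks it is $1$.
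* The weight $v(A,E)$ is $1$ if, at every common site, the exit state of $A$ is an entry state of $E$. Otherwise it is $0$.
* The weight $h$ is $0$ for consecutive leaf bricks of full stacks whose facing colours differ. Otherwise it is $1$.

Call a wall *legal* if all its bricks are admitted and all its weights $v$ are $1$. All other walls have weight $0$.

**Claim 5.4.** *There is a weight-preserving bijection between legal walls and marked forests.*

*Proof of the claim.* Consider a legal wall, and follow the state at a site $z$. Suppose that $\mathrm{start}(\sigma)$ covers $z$. Until $\mathrm{close}(\mathbf t(\sigma))$, only events of larger rank follow, and their bricks preserve $\sigma$ as a prefix of the current stack. No idle brick carrying such a stack is admitted at the closing event, so $z$ is covered there by $\mathrm{stop}(\sigma)$. Conversely, a non-empty $\sigma$ can first become a prefix of the current stack only through $\mathrm{start}(\sigma)$. Hence $\mathrm{stop}(\sigma)$ and the bricks of children of $\sigma$ occur only if $\mathrm{start}(\sigma)$ does.

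Let $\mathcal F$ consist of the stacks $\sigma$ for which $\mathrm{start}(\sigma)$ or $\mathrm{leaf}(\sigma)$ occurs. These two bricks cannot both occur, since they would overlap in one row. Mark the non-full stacks that have a leaf brick. By the previous paragraph, $\mathcal F$ is closed under non-empty prefixes, and its marked members are stubs.

Consider the children in $\mathcal F$ of a stack $\rho$, possibly empty, whose intervals contain $z$. Their start or leaf bricks lie in different rows, so their times differ. Each such child $\sigma$, when finished, leaves the state $(\rho,H_z(\sigma))$ at $z$. This state persists until the next such child $\sigma'$, whose entry condition gives $I(\sigma')\subseteq H_z(\sigma)$. Thus the last block of each child refines that of the previous one. By transitivity, siblings are compatible, and $\mathcal F$ is a marked forest. It determines all non-idle bricks, and the states then determine the idle ones. The map is therefore injective.

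Now take any marked forest. Distinct members with the same time vector have disjoint intervals, since their first differing blocks are compatible and have equal times. We can therefore place, without overlap, a leaf brick for each full or marked member, and start and stop bricks for each other member.

At a site $z$, these bricks traverse the members whose intervals contain $z$ in depth-first order, with siblings ordered by time. By nesting and compatibility, each brick accepts the state left by the previous one, starting from the initial state. Fill the remaining positions with idle bricks carrying the current state. They are admitted: if the current stack $\sigma$ is non-empty, the event lies strictly between the opening and closing events of $\mathbf t(\sigma)$, so its rank exceeds the length of $\sigma$. We obtain a legal wall that maps to the given marked forest.

Finally, the weights $w$ supply the signs and the factors $y(\sigma)$, and the weights $h$ test (C2). ◁

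**The depth.** Place the pivots of $\mathrm{stop}(\sigma)$ and $\mathrm{leaf}(\sigma)$ in a shortest half of $\sigma$, and choose all other pivots arbitrarily. Write $\lg I=\lfloor\log|I|\rfloor$. To a state $(\sigma,H)$ with $\sigma=(\beta_1,\dots,\beta_j)$, assign the $d$-tuple
$$\Phi(\sigma,H)=(\lg I(\beta_1),\dots,\lg I(\beta_j),\lg H,\infty,\dots,\infty),$$
and order these tuples lexicographically.

Along a thread, the exit state of each brick at its pivot is an entry state of the next brick. An idle brick preserves $\Phi$. A non-idle brick for a stack of length $j$ preserves the first $j-1$ coordinates and strictly decreases $\Phi$:

* A start brick does not increase coordinate $j$, and it changes coordinate $j+1$ from $\infty$ to a finite value.
* A stop or leaf brick changes coordinate $j$ from at least $\lg I(\sigma)$ to at most $\lg I(\sigma)-1$.

Since $\Phi$ takes at most $(\log n+2)^d$ values, a thread has $O(\log^dN)$ non-idle bricks. Consecutive idle bricks of a thread have the same site and state, and so are equal. The depth is therefore $O(\log^dN)$. The system has polynomial size, and $Z=Y(y)$ by Claim 5.4. Lemma 3.3 completes the proof. ∎

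### 5.3 Intractability along Nested Dyadic Rows

Fix an instance of Colourful Hitting Set with $k=\kappa^d$, and identify $[k]$ with the set $[\kappa]^d$ of time vectors. Each time vector will give a row of stacks whose colours carry $u_i$. Each set $F_j$ will give a boundary, shared by all rows, whose position names an index at which $F_j$ is hit.

#### Construction of the Database

A *dyadic interval of order $o$* has the form $(x2^{-o},(x+1)2^{-o})$ with $x\in\mathbb Z$. A *tile* is a pair $(i,U)$, where $i=(t_1,\dots,t_d)\in[\kappa]^d$ and $U\subseteq(0,c+1)$ is dyadic of order $t_1+\dots+t_d$.

A tile has a *template* stack. Its $p$-th block has time $t_p$, and its interval is the dyadic interval of order $t_1+\dots+t_p$ that contains $U$. Each block is split at its midpoint, and all colours are $0$.

No two templates satisfy (C1). Indeed, at the first differing position, equal times give distinct dyadic intervals of the same order. If the times differ, the later block has the larger order, so its interval is disjoint from the other interval or contained in one of its halves.

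All endpoints and midpoints are multiples of $\eta=2^{-d\kappa-1}$. Put $\theta=\eta/(k+1)$. The first interval of a template has length at most $1/2$, so at most one integer $j\in[c]$ occurs as an endpoint in that template.

For $u\in[m]$ and $v\in[k]$, obtain the stack $\sigma(i,U,u,v)$ from the template in two steps:

1. Move every endpoint that equals an integer $j\in[c]$ to $j+v\theta$.
2. Set both colours of the last block to $u$.

The database $D$ contains all these stacks, with tag $0$, subject to one exception. If the right endpoint of $U$ is $j\in[c]$ and $(i,u)\notin F_j$, then $\sigma(i,U,u,i)$ is omitted.

The weight of a stack is the length of its interval divided by $\theta$, which is a positive integer. Put $\tau=k(c+1)/\theta$.

#### Correctness of the Construction

**Lemma 5.5.** *Every $Q_d$-free subset of $D$ has weight at most $\tau$, and $\tau$ is attained exactly for yes-instances.*

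*Proof.* Let $J\subseteq D$ be $Q_d$-free, and call its members with time vector $i$ its *row $i$*. By (C1), the intervals in a row are disjoint. They lie in $(0,c+1)$, which gives the upper bound. Equality holds exactly if every row covers $(0,c+1)$ up to endpoints.

Suppose that $u$ is a solution, and choose $v_j$ with $(v_j,u_{v_j})\in F_j$. For each tile $(i,U)$ take $\sigma(i,U,u_i,v_j)$, where $j\in[c]$ is the integer endpoint of its template. If there is no such endpoint, the last argument is irrelevant. None of these stacks was omitted. Moving each $j$ to $j+v_j\theta$ preserves the order of the multiples of $\eta$, so (C1) is still avoided. Colours are constant in each row, so (C2) is avoided. The weight is $\tau$.

Conversely, suppose that $J$ has weight $\tau$. Consecutive intervals in a row share an endpoint, so by (C2) all members of row $i$ have the same colour $u_i$.

Fix $j\in[c]$. Since $j$ is not an endpoint of any interval in $D$, it lies inside the interval of some member $\sigma_i$ of row $i$. This member comes from a tile with right endpoint $j$, so its interval ends at $j+v_{ij}\theta$ for some $v_{ij}\in[k]$. The next member $\sigma_i'$ of the row begins there, and hence comes from a tile with left endpoint $j$. The first blocks of $\sigma_i$ and $\sigma'_i$ therefore have intervals
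$$(a_i,\ j+v_{ij}\theta)\quad\text{and}\quad(j+v_{ij}\theta,\ b_i),\qquad\text{where }a_i<j\text{ and }b_i\ge j+\eta .$$

If $v_{ij}>v_{i'j}$, then the first intervals of $\sigma_i$ and $\sigma'_{i'}$ overlap and neither contains the other. This is a clash of type (C1). Hence $v_{ij}$ has the same value $v$ in all rows. For $i=v$, the presence of $\sigma_i$ in $D$ shows that $(i,u_i)\in F_j$. As $j$ was arbitrary, $u$ is a solution. ∎

*Proof of Theorem 1.5.* Part 1 is Lemma 5.3. The construction above takes time $(2^\kappa mc)^{O(1)}$, including its unary weights. Lemma 5.5 gives condition (a) of Lemma 2.1, and varying the tags gives (b). This proves part 2.

For part 3, repeating the last sextuple of each fact preserves both being a full stack and clashing, in both directions. Hence $\mathrm{PQE}(Q_d)$ reduces to $\mathrm{PQE}(Q_{d+1})$. A reduction in the other direction would solve $\mathrm{PQE}(Q_{d+1})$ in time $N^{O(\log^dN)}$, contradicting part 2. Under ETH, part 2 also excludes membership in FP, and part 1 excludes #P-hardness. ∎

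## 6 Conclusion and Future Work

Under ETH, the dichotomy between polynomial time and #P-hardness fails for probabilistic queries with comparisons. It fails for a conjunctive query with three relational atoms, and unions of conjunctive queries realise every level $N^{\Theta(\log^dN)}$.

Our queries repeat a relation symbol, and the algorithm for $Q_{\rm win}$ relies on this: any two positions can crowd a window, so only consecutive positions matter. Our results therefore leave the following special case open.

> *Is $\mathrm{PQE}(Q)$ in $\mathrm{FP}$ or #P-hard for every $\mathrm{CQ}^<$ without repeated relation symbols?*

We also do not know whether tractability of a given $\mathrm{UCQ}^<$ is decidable, or whether the hierarchy of Theorem 1.5 can be realised without unions.
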